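\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfX}{\bm{X}}
\newcommand{\bfY}{\bm{Y}}
\newcommand{\HLS}{\mathsf{HLS}}
\newcommand{\fHLS}{\mathsf{fHLS}}
\newcommand{\sHLS}{\mathsf{sHLS}}
\newcommand{\mon}{\mathsf{m}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rSSYT}{rSSYT}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Polytopes and fine reciprocity]{Hall--Littlewood--Schubert series,
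simplicial polytopes, and fine reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Hall--Littlewood--Schubert series $\HLS_n(Y,\bfX)$ of Maglione
and Voll is, up to an explicit factor, the Hilbert series of the
Stanley--Reisner ring of a simplicial polytope of dimension $\binom{n+1}{2}-1$.
Its self-reciprocity thus lifts to Gorenstein duality and is accompanied by
Lefschetz inequalities. It also persists when $Y$ is split into $\binom n2$
independent variables. This number is best possible, and we characterize the
weightings of the legs of tableaux for which reciprocity holds. We recover and
refine the reciprocity theorem of Adin and Bauer for skew series, and we extend
reciprocity to the weights of spin Hall--Littlewood functions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We give a convex-geometric explanation, and a sharp form, of the functional
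equation of the \emph{Hall--Littlewood--Schubert series} $\HLS_n(Y,\bfX)$.
Maglione and Voll~\cite{MV} introduced these rational functions as weighted sums
over semistandard Young tableaux. Among their specializations are affine
Schubert series, Hermite--Smith series, and symplectic Hecke series. All of
these inherit a symmetry from the identity
\begin{equation}\label{eq:MV}
  \HLS_n(Y^{-1},\bfX^{-1})=(-1)^nY^{-\binom n2}X_{[n]}\cdot\HLS_n(Y,\bfX),
  \tag{$*$}
\end{equation}
which is proved in \cite[Thm.~A]{MV} by $\mathfrak p$-adic integration. Adin and
Bauer~\cite{AB} found an elementary proof. Their theorem allows one variable
$Y_k$ for each letter~$k$, of which $n-1$ occur in $\HLS_n$. It also covers
tuples of skew tableaux, and hence the generalized Igusa functions of Carnevale,
Schein, and Voll~\cite{CSV}. We strengthen these results in three ways.

(1) At $Y=0$ and at $Y=1$ the series $\HLS_n$ is known to be the Hilbert series
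of a Stanley--Reisner ring \cite[Sec.~8]{MV}. Theorem~\ref{thm:B} provides such
an interpretation with $Y$ left as a variable. The simplicial complex in
question is the \emph{boundary of a polytope}, and \eqref{eq:MV} is a coarsening
of its Dehn--Sommerville relations. We deduce that the symmetry holds for the
individual Betti numbers of a Gorenstein ring, and that $(1-X)^n\HLS_n(X,X)$ is
a polynomial with positive unimodal coefficients.

(2) The polytope has $\binom n2$ vertices which account for $Y$. Giving each its
own variable, we obtain a \emph{fine reciprocity law} with $\binom n2$
parameters in place of $n-1$ (Theorem~\ref{thm:A}). Theorem~\ref{thm:C} is a
converse. No polynomial refinement of the weights has more parameters, and if
the legs of tableaux are given arbitrary weights, then reciprocity forces these
weights to be ours.

(3) Reciprocity survives the passage from Hall--Littlewood polynomials to
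Borodin's \emph{spin Hall--Littlewood functions}~\cite{Bor}.
Theorem~\ref{thm:D} adds two further triangular arrays of parameters, which the
functional equation interchanges.

\section{Definitions and main results}\label{sec:main}

Fix $n\in\N$. For $C\subseteq[n]=\{1,\dots,n\}$ put $C_{<k}=C\cap[k-1]$. The
product of a finite set $G$ of variables is denoted by $\mon(G)$.

\subsection{Fine Hall--Littlewood--Schubert series}

For $A,B\subseteq[n]$ we write $A\sqsubseteq B$ if
$\#(A\cap[k])\geq\#(B\cap[k])$ for all $k$. This is the tableau order: it says
that $B$ may follow $A$ as a column of a semistandard tableau. The set
$\rSSYT_n$ of \emph{reduced tableaux} consists of the chains
$T=(C_1\sqsubset\dots\sqsubset C_\ell)$ of non-empty subsets of $[n]$, with
$\ell\geq0$. We use the sets of variables
\[
  \bfX=\{X_C\mid\varnothing\neq C\subseteq[n]\},\qquad
  \bfY=\{Y_{ki}\mid 1\leq i<k\leq n\}.
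\]
The \emph{legs} of a pair $A\sqsubseteq B$ are the non-empty sets
\[
  L_k(A,B)=\{Y_{ki}\mid \#B_{<k}<i\leq\#A_{<k}\},\qquad k\in B\setminus A.
\]
The legs of $T$ are those of its pairs $(C_j,C_{j+1})$ of adjacent columns.

\begin{defn}\label{def:fHLS}
The \emph{fine leg polynomial} of $T$ and the \emph{fine
Hall--Littlewood--Schubert series} are
\[
  \Phi_T(\bfY)=\prod_{L\text{ leg of }T}\bigl(1-\mon(L)\bigr),\qquad
  \fHLS_n(\bfY,\bfX)=\sum_{T\in\rSSYT_n}\Phi_T(\bfY)\prod_{C\in T}\frac{X_C}{1-X_C}.
\]
\end{defn}

If $k=T_{i(j+1)}\notin C_j$, then $L_k(C_j,C_{j+1})$ records the letter $k$ and
the rows occupied by the leg set $C_j\cap[T_{ij},k]$ of \cite[Sec.~1.1]{MV}.
Setting all $Y_{ki}=Y$ therefore gives the polynomial $\Phi_T(Y)$ and the series
$\HLS_n(Y,\bfX)$ of \cite{MV}. Setting $Y_{ki}=Y_k$ gives the refinement
of~\cite{AB}. Every variable $Y_{ki}$ occurs, as the tableau with columns $[i]$
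and $[i-1]\cup\{k\}$ has fine leg polynomial $1-Y_{ki}$.

\begin{thmabc}\label{thm:A}
For all $n\in\N$,
\[
  \fHLS_n(\bfY^{-1},\bfX^{-1})
  =(-1)^n\Bigl(\prod_{1\leq i<k\leq n}Y_{ki}^{-1}\Bigr)X_{[n]}\cdot\fHLS_n(\bfY,\bfX).
\]
\end{thmabc}

\subsection{Leg complexes and polytopes}

We derive Theorem~\ref{thm:A} from the geometry of a simplicial complex whose
vertices are the variables themselves.

\begin{defn}\label{def:complex}
The \emph{leg complex} $\Delta_n$ consists of the sets $G\subseteq\bfX\cup\bfY$
with the following property: whenever $X_A,X_B\in G$, the sets $A$ and $B$ are
comparable, say $A\sqsubseteq B$, and no leg of $(A,B)$ is contained in $G$. The
subcomplex of faces not containing $X_{[n]}$ is denoted by $\Sigma_n$.
\end{defn}

\begin{thmabc}\label{thm:B}
The complex $\Sigma_n$ is isomorphic to the boundary complex of a simplicial
convex polytope of dimension $\binom{n+1}2-1$. The fine Hilbert series of its
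Stanley--Reisner ring is
\[
  \Hilb(\Sigma_n)=\frac{1-X_{[n]}}{\prod_{1\leq i<k\leq n}(1-Y_{ki})}\cdot\fHLS_n(\bfY,\bfX).
\]
\end{thmabc}

The two complexes considered in \cite[Sec.~8]{MV} both sit inside $\Delta_n$.
The order complex of the tableau order, which belongs to $Y=0$, is the
subcomplex induced on~$\bfX$. The barycentric subdivision of a simplex, which
belongs to $Y=1$, is the link of the face~$\bfY$.

Theorem~\ref{thm:B} shows that reciprocity holds before any cancellation takes
place. Let $W=(\bfX\cup\bfY)\setminus\{X_{[n]}\}$ and let $\Bbbk$ be a field.
For $G\subseteq W$, let $b_{i,G}$ be the $i$th Betti number, in multidegree
$\mon(G)$, of the Stanley--Reisner ring $\Bbbk[\Sigma_n]$ over the polynomial
ring $\Bbbk[W]$.

\begin{cor}\label{cor:Gor}
The ring $\Bbbk[\Sigma_n]$ is Gorenstein of codimension $c=2^n-n-1$, and
\[
  \fHLS_n(\bfY,\bfX)=\frac{\sum_{i=0}^c\sum_{G\subseteq W}(-1)^ib_{i,G}\,\mon(G)}
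  {\prod_{\varnothing\neq C\subseteq[n]}(1-X_C)},\qquad
  b_{i,G}=b_{c-i,W\setminus G}.
\]
\end{cor}

Convexity adds inequalities to the symmetry.

\begin{cor}\label{cor:Lef}
Let $U\subseteq\bfY$ and $d=\binom{n+1}2-1-\#U$. In $\fHLS_n$, substitute $1$
for the variables in $U$ and $X$ for all the others. The result has the form
$(h_0+h_1X+\dots+h_dX^d)/(1-X)^n$, where the $h_i$ are integers with
\[
  h_i=h_{d-i},\qquad 1=h_0\leq h_1\leq\dots\leq h_{\lfloor d/2\rfloor}.
\]
Moreover, $(h_0,h_1-h_0,\dots,h_{\lfloor d/2\rfloor}-h_{\lfloor d/2\rfloor-1})$
is the Hilbert function of a standard graded algebra.
\end{cor}

For $U=\bfY$ the numerator is the Eulerian polynomial. For $U=\varnothing$ the
corollary concerns the diagonal $Y=X$ of the coarse series
$\HLS_n(Y,X)=\HLS_n(Y,(X)_C)$.

\begin{ex}
The complex $\Sigma_2$ is the boundary of the triangle with vertices
$X_1$, $X_2$, $Y_{21}$. The complex $\Sigma_3$ bounds a $5$-polytope with nine
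vertices. Its Stanley--Reisner ideal is generated by
\begin{gather*}
  X_1X_{23},\quad Y_{21}X_1X_2,\quad Y_{21}X_{13}X_2,\quad Y_{21}X_{13}X_{23},
  \quad Y_{31}X_1X_3,\quad Y_{31}X_2X_3,\\
  Y_{32}X_{12}X_{13},\quad Y_{32}X_{12}X_{23},\quad Y_{31}Y_{32}X_{12}X_3.
\end{gather*}
From the Hecke series listed in the appendix of \cite{MV} one reads off
\[
  (1-X)^6\,\HLS_3(Y,X)=1+X-YX^2(7-X)-Y^2X^2(1-7X)-Y^3X^4(1+X).
\]
At $Y=X$ this becomes $(1-X)^3(1+4X+9X^2+9X^3+4X^4+X^5)$, in accordance with
Corollary~\ref{cor:Lef}.
\end{ex}

\subsection{Sharpness}

We ask which other weights admit a reciprocity law. A \emph{leg weighting} $w$
over a field $\Bbbk$ consists of arbitrary elements $w_k(A,B)\in\Bbbk$, one for
each $k\in[n]$ and each pair $A\sqsubseteq B$ of subsets of $[k-1]$ with
$\#A>\#B$. For $m\leq n$ it defines
\[
  H^w_m(\bfX)=\sum_{T\in\rSSYT_m}\ \prod_{j=1}^{\ell-1}\prod_{k\in C_{j+1}\setminus C_j}
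  w_k\bigl((C_j)_{<k},(C_{j+1})_{<k}\bigr)\prod_{C\in T}\frac{X_C}{1-X_C}.
\]
We call $w$ \emph{positional} if $w_k(A,B)$ depends only on $k$, $\#A$, and
$\#B$. A positional weighting is thus an arbitrary function on the
$\binom{n+1}3$ possible legs. Leg weightings $w$ and $w^*$ are \emph{reciprocal
in degree $m$} if
\[
  H_m^{w^*}(\bfX^{-1})=c\,X_{[m]}\cdot H_m^w(\bfX)\qquad\text{for some }c\in\Bbbk^\times.
\]

\begin{thmabc}\label{thm:C}
\textup{(1)} For $T\in\rSSYT_n$ let $\Psi_T\in\Z[Z_1,\dots,Z_r]$ satisfy
$\Psi_T(Y,\dots,Y)=\Phi_T(Y)$, and assume that each $Z_i$ occurs in some
$\Psi_T$. If inverting all variables multiplies
$\sum_T\Psi_T\prod_{C\in T}X_C/(1-X_C)$ by a signed Laurent monomial, then
$r\leq\binom n2$.

\textup{(2)} Let $w$ and $w^*$ be leg weightings. Assume that either
\begin{enumerate}
\item[(a)] $w$ is positional, and $w,w^*$ are reciprocal in degree $n$, or
\item[(b)] $w$ is nowhere zero, and $w,w^*$ are reciprocal in all degrees $m\in[n]$.
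\end{enumerate}
Then there is a family $\bm y=(y_{ki})_{1\leq i<k\leq n}$ in $\Bbbk^\times$ with
\[
  w_k(A,B)=1-\prod_{\#B<i\leq\#A}y_{ki}.
\]
Moreover, $H_n^w=\fHLS_n(\bm y,\bfX)$ and $H_n^{w^*}=\fHLS_n(\bm y^{-1},\bfX)$.
\end{thmabc}

Conversely, every weighting of this form has a reciprocal partner, by
Theorem~\ref{thm:A}.

\subsection{Spin series}

A further deformation becomes possible once all letters carry weights, including
those that do not give rise to legs. Take variables $\bm\alpha=(\alpha_{ka})$
and $\bm\beta=(\beta_{ka})$, for $0\leq a<k\leq n$. Given $A\sqsubseteq B$, put
$a_k=\#A_{<k}$ and $b_k=\#B_{<k}$, and set
\begin{equation}\label{eq:Omega}
  \Omega(A,B)=\prod_{k=1}^n\Bigl(1-\alpha_{ka_k}^{\chi(k\in A)}\,
  \beta_{kb_k}^{\chi(k\notin B)}\prod_{b_k<i\leq a_k}Y_{ki}\Bigr),
\end{equation}
where $\chi$ is $1$ on true and $0$ on false statements. With $C_0=[n]$ and
$C_{\ell+1}=\varnothing$, define the \emph{spin Hall--Littlewood--Schubert
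series}
\[
  \sHLS_n(\bfY,\bm\alpha,\bm\beta,\bfX)=\sum_{T\in\rSSYT_n}
  \frac{\prod_{j=0}^{\ell}\Omega(C_j,C_{j+1})}{\prod_{j=0}^{\ell+1}\Omega(C_j,C_j)}
  \prod_{C\in T}\frac{X_C}{1-X_C}.
\]
At $\bm\alpha=\bm\beta=0$ this is $\fHLS_n$. For $Y_{ki}=q$,
$\alpha_{ka}=s/u_k$, and $\beta_{ka}=su_k$, the $k$th factor of
\eqref{eq:Omega} is $(1-su_k)u_k^{-\chi(k\in B)}$ times the conjugated vertex
weight $w^c_{u_k}$ of \cite[Sec.~4]{Bor}, at a vertex with $a_k-b_k$ incoming
vertical arrows.

\begin{thmabc}\label{thm:D}
For all $n\in\N$,
\[
  \sHLS_n(\bfY^{-1},\bm\beta,\bm\alpha,\bfX^{-1})
  =(-1)^n\mon(\bfY)^{-1}X_{[n]}\cdot\sHLS_n(\bfY,\bm\alpha,\bm\beta,\bfX).
\]
\end{thmabc}

\subsection{Ideas and organization}

The quotient $(1-\mon(L))/\prod_{y\in L}(1-y)$ is the Hilbert series of the
boundary of the simplex on $L$. This suggests treating legs as non-faces. The
conditions on valuations that define the extending elements of
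\cite[Sec.~3.2]{MV} have the same shape. The main step is then to show that
$\Delta_n$ arises from a simplex by stellar subdivisions, one for each column
with at least two entries. Such constructions are familiar from nested set
complexes~\cite{FK}.

Section~\ref{sec:not} collects the facts on polytopes that we use and introduces
a setting which includes tuples of tableaux. In Section~\ref{sec:stellar} we
prove Theorems~\ref{thm:A} and~\ref{thm:B} in that setting and apply them to
skew series. Section~\ref{sec:transfer} contains the proofs of
Theorems~\ref{thm:C} and~\ref{thm:D}. There we follow Adin and
Bauer~\cite[Sec.~5]{AB} in reducing reciprocity to the inversion of a triangular
matrix. As a by-product we get a second proof of Theorem~\ref{thm:A}.

\section{Notation}\label{sec:not}

\subsection{Simplicial complexes and polytopes}

The fine Hilbert series of the Stanley--Reisner ring of a simplicial complex
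$\Gamma$ on a set of variables is
\[
  \Hilb(\Gamma)=\sum_{G\in\Gamma}\prod_{x\in G}\xi(x),\qquad \xi(x)=\frac{x}{1-x}.
\]
Note that $\xi(x^{-1})=-1-\xi(x)$. We write $2^F$ for the simplex on $F$,
$\partial F$ for its boundary, and $*$ for the join.

Let $F\in\Gamma$ with $\#F\geq2$. The \emph{stellar subdivision} of $\Gamma$ at
$F$, with new vertex~$v$, consists of the sets $G$ such that
\begin{equation}\label{eq:stellar}
  F\not\subseteq G\qquad\text{and}\qquad
  \begin{cases}G\in\Gamma&\text{if }v\notin G,\\
  (G\setminus\{v\})\cup F\in\Gamma&\text{if }v\in G.\end{cases}
\end{equation}

We call $\Gamma$ \emph{$d$-polytopal} if it is isomorphic to the boundary
complex of a simplicial $d$-polytope. The complex $\{\varnothing\}$ is
$0$-polytopal. We use the following standard facts; see \cite{Ewald} and, for
(P2), also \cite{ES}.
\begin{enumerate}
\item[(P1)] The join of a $d$-polytopal and an $e$-polytopal complex is
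$(d+e)$-polytopal.
\item[(P2)] A stellar subdivision of a $d$-polytopal complex is $d$-polytopal.
\item[(P3)] The link of a face $G$ of a $d$-polytopal complex $\Gamma$ is
$(d-\#G)$-polytopal. By Euler's relation,
$\sum_{G\subseteq F\in\Gamma}(-1)^{\#F}=(-1)^d$.
\end{enumerate}
For $d$-polytopal $\Gamma$, (P3) gives the classical fine form of the
Dehn--Sommerville relations (cf.\ \cite[Sec.~II.7]{St}):
\begin{equation}\label{eq:DS}
  \Hilb(\Gamma)\big|_{x\to x^{-1}}
  =\sum_{F\in\Gamma}(-1)^{\#F}\sum_{G\subseteq F}\prod_{x\in G}\xi(x)
  =(-1)^d\Hilb(\Gamma).
\end{equation}

\subsection{Row systems}

Let $\rho=(\rho_1,\dots,\rho_n)$ consist of maps $\rho_k\colon2^{[n]}\to\N_0$
with $\rho_k(\varnothing)=0$ and $\rho_k(C)=\rho_k(C_{<k})$. Declare
\begin{equation}\label{eq:order}
  A\sqsubseteq B\iff\rho_k(A)>\rho_k(B)\text{ for all }k\in B\setminus A.
\end{equation}

\begin{defn}
We call $\rho$ a \emph{row system} on $[n]$ if $A\sqsubseteq B$ implies
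$\rho_k(A)\geq\rho_k(B)$ for all $k\in[n]$.
\end{defn}

\begin{ex}\label{ex:blocks}
Partition $[n]$ into blocks, and let $\rho_k(C)$ be the number of elements of
$C_{<k}$ in the block of $k$. Suppose that $A\sqsubseteq B$. As $k$ runs through
a block, the difference $\rho_k(A)-\rho_k(B)$ starts at $0$. It drops, by one,
only after a letter $k\in B\setminus A$, and there it is positive. Hence $\rho$
is a row system, and \eqref{eq:order} is the product of the tableau orders on
the blocks. With a single block we have $\rho_k(C)=\#C_{<k}$ and are in the
setting of Section~\ref{sec:main}.
\end{ex}

\begin{lem}\label{lem:order}
For a row system, $\sqsubseteq$ is a partial order on $2^{[n]}$. If
$A\supseteq B$, then $A\sqsubseteq B$. If $A\sqsubseteq B$, then
$A_{<k}\sqsubseteq B_{<k}$ for all $k$.
\end{lem}

\begin{proof}
The last two claims, and reflexivity, are immediate from \eqref{eq:order}. Let
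$A\sqsubseteq B\sqsubseteq C$ and $k\in C\setminus A$. Then $k\in B\setminus A$
or $k\in C\setminus B$, so one of the inequalities
$\rho_k(A)\geq\rho_k(B)\geq\rho_k(C)$ is strict. This proves transitivity. If
$A\neq B$, then the least element $k$ of their symmetric difference satisfies
$\rho_k(A)=\rho_k(B)$. So $A\sqsubseteq B$ forces $k\in A\setminus B$, which
proves antisymmetry.
\end{proof}

In particular $[n]$ is the least element, $\varnothing$ is the greatest, and
$\rho_k$ is maximal at $[n]$. We put
\[
  \bfY=\{Y_{ki}\mid k\in[n],\ 1\leq i\leq\rho_k([n])\},\qquad
  L_k(A,B)=\{Y_{ki}\mid\rho_k(B)<i\leq\rho_k(A)\}.
\]
With this order and these legs, Definitions~\ref{def:fHLS}
and~\ref{def:complex} yield a series $\fHLS_\rho$ and complexes $\Delta_\rho$
and $\Sigma_\rho$. The pairs $([n],B)$ have no legs, so $\Delta_\rho$ is a cone:
\begin{equation}\label{eq:cone}
  \Delta_\rho=\Sigma_\rho*2^{\{X_{[n]}\}}.
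\end{equation}

\section{Leg complexes as stellar subdivisions}\label{sec:stellar}

In this section $\rho$ is a row system on $[n]$.

\subsection{The Hilbert series}

\begin{prop}\label{prop:Hilb}
We have $\Hilb(\Delta_\rho)=\fHLS_\rho(\bfY,\bfX)\big/\prod_{y\in\bfY}(1-y)$.
\end{prop}

\begin{proof}
Fix a chain $T=(C_1\sqsubset\dots\sqsubset C_\ell)$. For each $k$ the sequence
$\rho_k(C_1),\dots,\rho_k(C_\ell)$ is weakly decreasing, so the legs of $T$ are
pairwise disjoint. If $p<q$ and $k\in C_q\setminus C_p$, then
$k\in C_{j+1}\setminus C_j$ for some $p\leq j<q$, and
$L_k(C_j,C_{j+1})\subseteq L_k(C_p,C_q)$. Hence, for $U\subseteq\bfY$, the set
$\{X_C\mid C\in T\}\cup U$ is a face if and only if $U$ contains no leg of~$T$.

The sum of $\prod_{y\in U}\xi(y)$ over these sets $U$ therefore factors. A leg
$L$ contributes
\[
  \sum_{U\subsetneq L}\prod_{y\in U}\xi(y)=\frac{1-\mon(L)}{\prod_{y\in L}(1-y)},
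\]
and a variable $y$ lying in no leg contributes $1/(1-y)$. The product is
$\Phi_T(\bfY)/\prod_{y\in\bfY}(1-y)$. Now sum over $T$.
\end{proof}

\subsection{Adjoining a letter}

Let $n\geq2$. The maps $\rho_1,\dots,\rho_{n-1}$ restrict to a row system
$\rho'$ on $[n-1]$. Put $m=2^{n-1}-1$ and list the subsets of $[n-1]$ as
$A_1,\dots,A_{m+1}$, in such a way that $A_t\sqsubset A_s$ implies $t<s$. Thus
$A_1=[n-1]$ and $A_{m+1}=\varnothing$. Set
\begin{align*}
  x_t^+&=X_{A_t\cup\{n\}}, & E_t&=\{Y_{ni}\mid1\leq i\leq\rho_n(A_t)\}
  &&(1\leq t\leq m+1),\\
  x_t&=X_{A_t}, & F_t&=\{x_t,x_{m+1}^+\}\cup E_t &&(1\leq t\leq m).
\end{align*}
The sets $E_t$ are totally ordered by inclusion, and $E_1$ is the largest. Let
\[
  \Gamma_0=\Delta_{\rho'}*2^{\{x_{m+1}^+\}\cup E_1}.
\]
For $t\in[m]$, let $\Gamma_t$ be the stellar subdivision of $\Gamma_{t-1}$ at
$F_t$ with new vertex $x_t^+$. This makes sense: $F_t$ is a face of $\Gamma_0$
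and contains no $F_s$ with $s\neq t$, so it is still a face of~$\Gamma_{t-1}$.

\begin{prop}\label{prop:stellar}
We have $\Gamma_m=\Delta_\rho$.
\end{prop}

\begin{proof}
Let $G\subseteq\bfX\cup\bfY$ and $J=\{s\in[m+1]\mid x_s^+\in G\}$. Put
\[
  G'=\{x_t\mid t\in[m],\ x_t\in G\text{ or }t\in J\}\cup\{Y_{ki}\in G\mid k<n\}.
\]
We show that $G$ belongs to either complex if and only if
\begin{enumerate}
\item[(i)] $G'\in\Delta_{\rho'}$, and
\item[(ii)] there are no $t<s$ with $x_t,x_s^+\in G$ and $E_t\setminus E_s\subseteq G$.
\end{enumerate}

We begin with $\Gamma_m$. For $0\leq t\leq m$, let $G_t$ be obtained from $G$ by
replacing $x_s^+$ with the elements of $F_s$, for each $s\in J$ with
$t<s\leq m$. Thus $G_m=G$. By \eqref{eq:stellar}, $G_t\in\Gamma_t$ if and only
if $F_t\not\subseteq G_t$ and $G_{t-1}\in\Gamma_{t-1}$. Hence $G\in\Gamma_m$ if
and only if $G_0\in\Gamma_0$ and $F_t\not\subseteq G_t$ for all $t\in[m]$. The
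condition $G_0\in\Gamma_0$ is (i). Furthermore, $x_t\in G_t$ if and only if
$x_t\in G$, and $x_{m+1}^+\in G_t$ if and only if $J$ contains some $s>t$.
Finally,
\[
  G_t\cap E_1=(G\cap E_1)\cup\bigcup_{s\in J,\ s>t}E_s.
\]
The $E_s$ are nested. So $F_t\subseteq G_t$ if and only if $x_t\in G$ and
$E_t\setminus E_s\subseteq G$ for some $s\in J$ with $s>t$. The remaining
conditions thus amount to (ii).

Next let $G\in\Delta_\rho$. By Lemma~\ref{lem:order}, the truncations $C_{<n}$
with $X_C\in G$ form a chain. If $X_C,X_D\in G$ and $C_{<n}\sqsubset D_{<n}$,
then the same lemma excludes $D\sqsubseteq C$, so $C\sqsubset D$. The legs of
$(C_{<n},D_{<n})$ are then legs of $(C,D)$, and (i) follows. Now let $t<s$ and
$x_t,x_s^+\in G$. The sets $A_t$ and $A_s$ are comparable, so
$A_t\sqsubset A_s$, and hence $A_t\sqsubset A_s\cup\{n\}$. This pair has the leg
$L_n(A_t,A_s\cup\{n\})=E_t\setminus E_s$, and (ii) follows.

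Conversely, assume (i) and (ii), and let $X_C,X_D\in G$ be distinct. If
$C_{<n}=D_{<n}$, then one of $C,D$ contains the other, so they form a comparable
pair without legs. Otherwise the two truncations are comparable, by (i) or
because one is empty. We may then assume that
$C_{<n}=A_t\sqsubset A_s=D_{<n}$, so that $t<s$. No leg of $(A_t,A_s)$ lies in
$G$, by (i) or because $A_s=\varnothing$. If $n\notin D\setminus C$, then
$C\sqsubset D$, with the same legs as $(A_t,A_s)$. If $n\in D\setminus C$, then
$X_C=x_t$ and $X_D=x_s^+$, and (ii) gives $E_t\setminus E_s\not\subseteq G$. In
particular this set is non-empty, that is, $\rho_n(C)>\rho_n(D)$. So
$C\sqsubset D$, and the only additional leg, $E_t\setminus E_s$, does not lie in
$G$. Hence $G\in\Delta_\rho$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}

Both theorems are the case $\rho_k(C)=\#C_{<k}$ of the following result. In that
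case $\#\bfY=\binom n2$.

\begin{thm}\label{thm:general}
For every row system $\rho$ on $[n]$, the complex $\Sigma_\rho$ is
$(\#\bfY+n-1)$-polytopal, and
\begin{align}
  \fHLS_\rho(\bfY,\bfX)&=\frac{\prod_{y\in\bfY}(1-y)}{1-X_{[n]}}\Hilb(\Sigma_\rho),
  \label{eq:Hilb}\\
  \fHLS_\rho(\bfY^{-1},\bfX^{-1})&=(-1)^n\mon(\bfY)^{-1}X_{[n]}\cdot\fHLS_\rho(\bfY,\bfX).
  \label{eq:rec}
\end{align}
\end{thm}

\begin{proof}
We prove polytopality by induction on $n$. For $n=1$ we have $\bfY=\varnothing$
and $\Sigma_\rho=\{\varnothing\}$. Let $n\geq2$. Since $x_1=X_{[n-1]}$, equation
\eqref{eq:cone} for $\rho'$ gives $\Gamma_0=\Sigma_{\rho'}*2^{F_1}$. Since
$x_1^+=X_{[n]}$, it follows that
\[
  \Gamma_1=(\Sigma_{\rho'}*\partial F_1)*2^{\{X_{[n]}\}}.
\]
The complex $\partial F_1$ is $(\#E_1+1)$-polytopal, and $\Sigma_{\rho'}$ is
$(\#\bfY-\#E_1+n-2)$-polytopal by induction. By (P1) their join is
$(\#\bfY+n-1)$-polytopal. None of $F_2,\dots,F_m$ contains $X_{[n]}$, so
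subdividing at these faces commutes with coning over $X_{[n]}$. By
Proposition~\ref{prop:stellar}, $\Sigma_\rho$ is therefore an iterated stellar
subdivision of $\Sigma_{\rho'}*\partial F_1$, and (P2) applies.

Equation \eqref{eq:Hilb} follows from Proposition~\ref{prop:Hilb} and
\eqref{eq:cone}. Inverting all variables multiplies the fraction in
\eqref{eq:Hilb} by $(-1)^{\#\bfY+1}\mon(\bfY)^{-1}X_{[n]}$. By \eqref{eq:DS} it
multiplies $\Hilb(\Sigma_\rho)$ by $(-1)^{\#\bfY+n-1}$. This gives
\eqref{eq:rec}.
\end{proof}

\begin{remark}
The factor $(1-Y)^{-\binom n2}$ is the least power of $(1-Y)^{-1}$ that turns
$\HLS_n$ into a Hilbert series. Indeed, a maximal reduced tableau $T$ has
$\binom{n+1}2$ columns \cite[Sec.~6.3]{MV}, so it is a facet of $\Delta_n$.
Every singleton $\{Y_{ki}\}$ must then be a leg of $T$, whence
$\Phi_T(Y)=(1-Y)^{\binom n2}$. So $\HLS_n/(1-Y)^e$ has negative coefficients if
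$0\leq e<\binom n2$.
\end{remark}

\subsection{Proofs of Corollaries~\ref{cor:Gor} and~\ref{cor:Lef}}

The Stanley--Reisner ring of a simplicial sphere is Gorenstein over every field
\cite[Sec.~II.5]{St}. The codimension of $\Bbbk[\Sigma_n]$ is
$\#W-\binom{n+1}2+1=2^n-n-1$. By Hochster's formula \cite[Sec.~II.4]{St}, the
Betti numbers vanish outside squarefree multidegrees, and $b_{i,G}$ is the
dimension of the reduced homology, in degree $\#G-i-1$, of the subcomplex
induced on $G$. Alexander duality in the sphere $\Sigma_n$ gives
$b_{i,G}=b_{c-i,W\setminus G}$. The minimal free resolution shows that
$\Hilb(\Sigma_n)\prod_{x\in W}(1-x)=\sum_{i,G}(-1)^ib_{i,G}\mon(G)$. Together
with \eqref{eq:Hilb} this proves Corollary~\ref{cor:Gor}.

Every $U\subseteq\bfY$ is a face of $\Sigma_n$, and its link $\Lambda$ is
$d$-polytopal by (P3). Multiplying $\Hilb(\Sigma_n)$ by $\prod_{y\in U}(1-y)$
and setting $y=1$ for $y\in U$ removes the faces that do not contain $U$ and
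leaves $\Hilb(\Lambda)$. Now substitute $X$ for the remaining variables. Then
$\Hilb(\Lambda)$ becomes $h(X)/(1-X)^d$, where $h$ is the $h$-polynomial of
$\Lambda$. By \eqref{eq:Hilb}, $\fHLS_n$ becomes
\[
  (1-X)^{\binom n2-\#U-1}\frac{h(X)}{(1-X)^d}=\frac{h(X)}{(1-X)^n}.
\]
By Stanley's theorem~\cite{St80}, the $h$-vector of a simplicial $d$-polytope
has all the properties listed in Corollary~\ref{cor:Lef}.\qed

\subsection{Skew series}

We recall the series of Adin and Bauer \cite[Sec.~3]{AB} in our notation.
Partition $[n]$ into intervals of sizes $r_p+n_p$, for $p\in[g]$, and let $\rho$
be the row system of Example~\ref{ex:blocks}. Call the first $r_p$ letters of
the $p$th block \emph{inner} and the others \emph{outer}. The \emph{type}
$\overline C$ of $C\subseteq[n]$ records the outer letters of $C$ and the number
of its inner letters in each block. For outer $k$, it determines $\rho_k(C)$.
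Write $\overline A\sqsubseteq\overline B$ if $A$ has at least as many inner
letters as $B$ in each block and the inequality in \eqref{eq:order} holds for
all outer $k\in B\setminus A$.

Let $\tau$ be a multichain of non-empty types. Its numbers of inner letters in
block $p$ are the column lengths of a partition $\mu^p$ with at most $r_p$
parts. For a partition $\mu=(\mu_1,\dots,\mu_r)$, possibly with zero parts, let
$M_{r,\mu}(t)$ be the $t$-multinomial coefficient whose lower entries are the
multiplicities of $0,1,2,\dots$ in $\mu$. Define
\[
  \fHLS_{\bm n,\bm r}=\sum_\tau\ \prod_{p=1}^gM_{r_p,\mu^p}(t_p)
  \prod_L\bigl(1-\mon(L)\bigr)\prod_{\overline C\in\tau}X_{\overline C}.
\]
Here $L$ runs over the legs $L_k$, with $k$ outer, of adjacent members of
$\tau$, and the last product is taken with multiplicities. Setting $Y_{ki}=Y_k$
gives the skew series $\HLS_{\bm n,\bm r}$ of~\cite{AB}. If there are no outer
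letters, this is the generalized Igusa function of~\cite{CSV}.

\begin{cor}\label{cor:skew}
The series $\fHLS_{\bm n,\bm r}$ arises from $\fHLS_\rho$ by a monomial
substitution. Inverting all its variables multiplies it by
\[
  (-1)^nX_{\overline{[n]}}\ \prod_{p=1}^gt_p^{-\binom{r_p}2}
  \prod_{k\text{ outer}}\ \prod_{i=1}^{\rho_k([n])}Y_{ki}^{-1}.
\]
\end{cor}

\begin{proof}
Number the inner letters of block $p$ by $1,\dots,r_p$. If $I\subseteq[r_p]$ is
the set of those lying in $C$, put $e_p(C)=\sum_{j\in I}(j-1)-\binom{\#I}2$.
Substitute $t_p$ for $Y_{ki}$ whenever $k$ is an inner letter of block $p$, and
substitute $X_{\overline C}\prod_pt_p^{e_p(C)}$ for $X_C$.

Expand $\fHLS_\rho$ as a sum over multichains. A multichain of type $\tau$
amounts to a choice, for each $p$, of a semistandard tableau of shape $\mu^p$
with entries in $[r_p]$. The legs of outer letters do not depend on these
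choices. We use two formulae for the Hall--Littlewood polynomial $P_\mu$:
\[
  P_\mu(\bm x;t)=\sum_{S\text{ of shape }\mu}\Phi_S(t)\,\bm x^{\mathrm{wt}(S)},
  \qquad
  P_\mu(1,t,\dots,t^{r-1};t)=t^{\sum_j\binom{\mu'_j}2}M_{r,\mu}(t).
\]
For the first see \cite[Sec.~6.3]{MV}, and for the second see
\cite[III.2, Ex.~1]{Mac}. They show that the choices in block $p$ contribute
$M_{r_p,\mu^p}(t_p)$ in total, which proves the first claim. As $e_p([n])=0$,
the second follows from \eqref{eq:rec}.
\end{proof}

For $Y_{ki}=Y_k$ the functional equation in Corollary~\ref{cor:skew} is the main
theorem of \cite{AB}.

\section{Leg weightings and transfer matrices}\label{sec:transfer}

We return to the tableau order. A \emph{transfer matrix} of degree $n$ is a
matrix $\kappa$ over a field, indexed by the subsets of $[n]$, such that
$\kappa(A,A)=1$ and $\kappa(A,B)=0$ unless $A\sqsubseteq B$. With $C_0=[n]$ and
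$C_{\ell+1}=\varnothing$, set
\[
  H(\kappa;\bfX)=\sum_{T\in\rSSYT_n}\kappa(T)\prod_{C\in T}\xi(X_C),\qquad
  \kappa(T)=\prod_{j=0}^{\ell}\kappa(C_j,C_{j+1}).
\]
The products $\prod_{C\in T}\xi(X_C)$ are linearly independent. We write
$\kappa\sim\lambda$ if $\lambda=D\kappa D^{-1}$ for an invertible diagonal
matrix $D$. In this case
\begin{equation}\label{eq:gauge}
  H(\lambda;\bfX)=\frac{D([n])}{D(\varnothing)}H(\kappa;\bfX).
\end{equation}

The next lemma is the principle behind \cite[Sec.~5]{AB}.

\begin{lem}\label{lem:inverse}
We have $H(\kappa;\bfX^{-1})=X_{[n]}H(\kappa^{-1};\bfX)$.
\end{lem}

\begin{proof}
Let $S(\kappa;\bfX)$ be the part of the sum over those $T$ with $[n]\notin T$,
so that $H=S/(1-X_{[n]})$. As $\xi(x^{-1})=-1-\xi(x)$, the coefficient of
$\prod_{C\in T}\xi(X_C)$ in $S(\kappa;\bfX^{-1})$ is
$\sum_{T'}(-1)^{\#T'}\kappa(T')$, summed over $T'\supseteq T$ with
$[n]\notin T'$. The expansion $\kappa^{-1}=\sum_{j\geq0}(-1)^j(\kappa-1)^j$
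expresses $\kappa^{-1}(T)$ as the same sum with signs $(-1)^{\#T'+1}$. Hence
$S(\kappa;\bfX^{-1})=-S(\kappa^{-1};\bfX)$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

For (1), call the series $H$, and let $-a_i$ be the exponent of $Z_i$ in the
Laurent monomial. As a polynomial in $Z_i$, the series $H$ has positive degree.
Comparing the lowest powers of $Z_i$ on both sides of the functional equation
shows that $a_i$ is the sum of the highest and the lowest exponent of $Z_i$ in
$H$. Hence $a_i\geq1$. Setting all $Z_i=Y$ and comparing with \eqref{eq:MV}
gives $\sum_ia_i=\binom n2$. So $r\leq\binom n2$.

For (2), let $\kappa_m$, for $0\leq m\leq n$, be the transfer matrix of degree
$m$ with
\[
  \kappa_m(A,B)=\prod_{k\in B\setminus A}w_k(A_{<k},B_{<k})\qquad(A\sqsubseteq B).
\]
Define $\kappa_m^*$ likewise from $w^*$. Both matrices have entry $1$ whenever
$A\supseteq B$. In particular $H_m^w=H(\kappa_m;\bfX)$ and
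$H_m^{w^*}=H(\kappa^*_m;\bfX)$.

\smallskip
\emph{Step 1: reciprocity in degree $m$ implies $\kappa_m^{-1}\sim\kappa_m^*$.}
Put $\nu=(\kappa_m^*)^{-1}$. By Lemma~\ref{lem:inverse} we have
$\nu(T)=c\,\kappa_m(T)$ for all $T$. For non-empty $A\sqsubset B$, the tableaux
with at most two columns give
\begin{gather*}
  \nu([m],\varnothing)=c,\qquad \nu([m],A)\,\nu(A,\varnothing)=c,\\
  \nu([m],A)\,\nu(A,B)\,\nu(B,\varnothing)=c\,\kappa_m(A,B).
\end{gather*}
So $D(A)=\nu(A,\varnothing)$ is non-zero for all $A$, and
$\nu(A,B)=D(A)\kappa_m(A,B)/D(B)$. This identity also holds, trivially, if
$B=\varnothing$ or $A=B$. Hence $\nu\sim\kappa_m$, as required.

\smallskip
\emph{Step 2: a block decomposition.}
Extend $w_m$ by $w_m(A,B)=0$ if $\#A=\#B$. Let $\lambda_m$ be the transfer
matrix of degree $m-1$ with
\[
  \lambda_m(A,B)=\kappa_{m-1}(A,B)\bigl(1-w_m(A,B)\bigr)\qquad(A\sqsubseteq B).
\]
List the sets containing $m$ first. By \eqref{eq:order}, and by multiplying out,
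\begin{equation}\label{eq:block}
  \kappa_m=\begin{pmatrix}\kappa_{m-1}&\kappa_{m-1}\\
  \kappa_{m-1}-\lambda_m&\kappa_{m-1}\end{pmatrix},\qquad
  \kappa_m^{-1}=\begin{pmatrix}\lambda_m^{-1}&-\lambda_m^{-1}\\
  \kappa_{m-1}^{-1}-\lambda_m^{-1}&\lambda_m^{-1}\end{pmatrix}.
\end{equation}
The analogous formulae hold for $w^*$. Comparing lower right blocks gives
\begin{equation}\label{eq:lambda}
  \kappa_m^{-1}\sim\kappa_m^*\quad\Longrightarrow\quad
  \lambda_m\sim(\kappa^*_{m-1})^{-1}.
\end{equation}

\smallskip
\emph{Step 3: case \textup{(a)}.}
Suppose that $m\geq2$ and $\kappa_m^{-1}\sim\kappa_m^*$. By Step~1 this holds
for $m=n$, unless $n=1$, when there are no weights. Write
$1-w_m(A,B)=u(\#A,\#B)$, so that $u(b,b)=1$. Let $A,B\subseteq[m-2]$. By
\eqref{eq:block} for $\kappa^*_{m-1}$, the entries of $(\kappa_{m-1}^*)^{-1}$ at
$(A\cup\{m-1\},B)$ and at $(A,B)$ are negatives of each other. By
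\eqref{eq:lambda} there is thus $f(A)\in\Bbbk^\times$, independent of $B$, with
\[
  \lambda_m(A\cup\{m-1\},B)=f(A)\lambda_m(A,B).
\]
Taking $A=[a]$ and $B=[b]$ with $0\leq b\leq a\leq m-2$ yields
$u(a+1,b)=f([a])u(a,b)$. Hence $u(a,b)=\prod_{b<i\leq a}y_{mi}$, where
$y_{mi}=f([i-1])$. This is the asserted form of $w_m$. It shows that
$\lambda_m=D\kappa_{m-1}D^{-1}$ with $D(A)=\prod_{i\leq\#A}y_{mi}$. Now
\eqref{eq:lambda} gives $\kappa_{m-1}^{-1}\sim\kappa_{m-1}^*$, and we conclude
by descending induction on $m$.

\smallskip
\emph{Step 4: case \textup{(b)}.}
Let $2\leq m\leq n$. Step~1 in degrees $m$ and $m-1$, together with
\eqref{eq:lambda}, gives $\lambda_m=D\kappa_{m-1}D^{-1}$ for some diagonal $D$.
For subsets $A\sqsubseteq B$ of $[m-1]$ we have $\kappa_{m-1}(A,B)\neq0$, and
therefore $1-w_m(A,B)=D(A)/D(B)$. If $\#B=b$, then $[b]\sqsubseteq B$ and
$w_m([b],B)=0$, so $D(B)=D([b])$. Thus $w_m$ has the asserted form, with
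$y_{mi}=D([i])/D([i-1])$.

\smallskip
In both cases $H^w_n=\fHLS_n(\bm y,\bfX)$. By Theorem~\ref{thm:A} and
reciprocity in degree $n$, the series $H_n^{w^*}$ is a scalar multiple of
$\fHLS_n(\bm y^{-1},\bfX)$. Both take the value $1$ at $\bfX=0$, so they are
equal.\qed

\subsection{Proof of Theorem~\ref{thm:D}}

Let $*$ now denote the field involution that inverts the $Y_{ki}$, interchanges
$\alpha_{ka}$ and $\beta_{ka}$, and fixes $\bfX$. Put
$z_{ka}=Y_{k1}\cdots Y_{ka}$. Extend \eqref{eq:Omega} to all pairs $(A,B)$ by
reading the inner product as $z_{ka_k}/z_{kb_k}$, and call the resulting matrix
$\Omega=\Omega_n$.

If $A\not\sqsubseteq B$, choose $k\in B\setminus A$ minimal with
$a_k\leq b_k$. Then $A_{<k}\sqsubseteq B_{<k}$, so $a_k=b_k$ and the $k$th
factor of \eqref{eq:Omega} vanishes. Hence, if $\delta$ denotes the diagonal
part of $\Omega$, then $\kappa=\Omega\delta^{-1}$ is a transfer matrix, and
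\begin{equation}\label{eq:spinH}
  \sHLS_n=H(\kappa;\bfX)/\delta([n]).
\end{equation}

To invert $\Omega$ we use a factorization of the kind known for $L$-operators
of integrable spin chains. Suppress the index $k=n$ and put $\gamma=z_a/z_b$.
Arrange the four possible values of the $n$th factor of \eqref{eq:Omega} in a
matrix, with first row for $n\in A$ and first column for $n\in B$. This matrix is
\[
  \begin{pmatrix}1-\alpha_a\gamma&1-\alpha_a\beta_b\gamma\\
  1-\gamma&1-\beta_b\gamma\end{pmatrix}=P_aQ_b,\quad
  P_a=\begin{pmatrix}1&\alpha_az_a\\1&z_a\end{pmatrix},\quad
  Q_b=\begin{pmatrix}1&1\\-z_b^{-1}&-\beta_bz_b^{-1}\end{pmatrix}.
\]
Thus $\Omega_n=P\,(\Omega_{n-1}\otimes\mathrm{Id}_2)\,Q$, where $\Omega_0=(1)$,
and $P$ and $Q$ are block diagonal with blocks $P_{\#A}$ and $Q_{\#A}$ for
$A\subseteq[n-1]$. The $(A,B)$-block of $\Omega_n^{-1}$ is therefore
$\Omega_{n-1}^{-1}(A,B)\,Q_{\#A}^{-1}P_{\#B}^{-1}$. A direct computation gives
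\[
  Q_a^{-1}P_b^{-1}=\frac{\gamma}{(1-\beta_a)(1-\alpha_b)}
  \begin{pmatrix}1-\beta_a\gamma^{-1}&-(1-\beta_a\alpha_b\gamma^{-1})\\
  -(1-\gamma^{-1})&1-\alpha_b\gamma^{-1}\end{pmatrix}.
\]
Up to its off-diagonal signs, the last matrix is $(P_aQ_b)^*$. By induction on
$n$ we obtain $\Omega^{-1}=M\Omega^*N$, with diagonal matrices
\[
  M(A)=(-1)^{\#A}\prod_{k=1}^n\frac{z_{ka_k}}{1-\beta_{ka_k}},\qquad
  N(B)=(-1)^{\#B}\prod_{k=1}^n\frac{1}{z_{kb_k}(1-\alpha_{kb_k})}.
\]
Hence $\kappa^{-1}=(\delta M)\kappa^*(\delta^*N)$. Both $\kappa^{-1}$ and
$\kappa^*$ have unit diagonal, so $\kappa^{-1}=D\kappa^*D^{-1}$ with
$D=\delta M$. From $\delta(\varnothing)=\prod_k(1-\beta_{k0})$ and
$\delta^*([n])=\prod_k(1-\beta_{k,k-1})$ we get
\[
  D(\varnothing)=1,\qquad
  D([n])=(-1)^n\mon(\bfY)\,\frac{\delta([n])}{\delta^*([n])}.
\]
Lemma~\ref{lem:inverse} and \eqref{eq:gauge} now give
\[
  \frac{H(\kappa;\bfX^{-1})}{\delta([n])}
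  =(-1)^n\mon(\bfY)X_{[n]}\,\frac{H(\kappa^*;\bfX)}{\delta^*([n])}.
\]
Applying $*$ and using \eqref{eq:spinH} completes the proof.\qed

\begin{thebibliography}{10}

\bibitem{AB}
R.~M. Adin and T.~Bauer.
\newblock Reciprocity of skew Hall--Littlewood--Schubert series, 2026.
\newblock arXiv:2603.29728.

\bibitem{Bor}
A.~Borodin.
\newblock On a family of symmetric rational functions.
\newblock {\em Adv. Math.}, 306:973--1018, 2017.

\bibitem{CSV}
A.~Carnevale, M.~M. Schein, and C.~Voll.
\newblock Generalized Igusa functions and ideal growth in nilpotent Lie rings.
\newblock {\em Algebra Number Theory}, 18(3):537--582, 2024.

\bibitem{Ewald}
G.~Ewald.
\newblock {\em Combinatorial convexity and algebraic geometry}, volume 168 of
{\em Graduate Texts in Mathematics}.
\newblock Springer, New York, 1996.

\bibitem{ES}
G.~Ewald and G.~C. Shephard.
\newblock Stellar subdivisions of boundary complexes of convex polytopes.
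\newblock {\em Math. Ann.}, 210:7--16, 1974.

\bibitem{FK}
E.~M. Feichtner and D.~N. Kozlov.
\newblock Incidence combinatorics of resolutions.
\newblock {\em Selecta Math. (N.S.)}, 10(1):37--60, 2004.

\bibitem{Mac}
I.~G. Macdonald.
\newblock {\em Symmetric functions and Hall polynomials}.
\newblock Oxford University Press, second edition, 1995.

\bibitem{MV}
J.~Maglione and C.~Voll.
\newblock Hall--Littlewood polynomials, affine Schubert series, and lattice
enumeration, 2024.
\newblock arXiv:2410.08075.

\bibitem{St80}
R.~P. Stanley.
\newblock The number of faces of a simplicial convex polytope.
\newblock {\em Adv. Math.}, 35(3):236--238, 1980.

\bibitem{St}
R.~P. Stanley.
\newblock {\em Combinatorics and commutative algebra}, volume~41 of
{\em Progress in Mathematics}.
\newblock Birkh\"auser, Boston, second edition, 1996.

\end{thebibliography}

\end{document}
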